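\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdv}{\boldsymbol{v}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\floatname{algorithm}{Mechanism}

\title{Any Constant Amount of Fairness Requires Incentive Ratio $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic mechanisms that divide $m$ indivisible goods among strategic agents without payments. The \emph{incentive ratio} of a mechanism is the largest factor by which an agent can gain from misreporting. Tao and Yang proved that, for additive valuations, \emph{$\alpha$-envy-freeness up to one good ($\alpha$-EF1)} forces an incentive ratio of at least $1.5$ when $\alpha>\frac12$.

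We extend this impossibility to the whole range of $\alpha$: for every constant $\alpha>0$, every $\alpha$-EF1 mechanism has an incentive ratio of at least $\sqrt2$. We also construct a $\frac12$-EF1 mechanism for two agents with incentive ratio $\sqrt2$. This determines the optimal two-agent ratio for every $\alpha\le\frac12$ and every $m\ge3$. It is $1$ if $\alpha\le 1/(\lceil m/2\rceil-1)$, and $\sqrt2$ otherwise. For subadditive cancelable valuations, we extend the known lower bound of $\varphi=(1+\sqrt5)/2$ to every constant $\alpha>0$. Finally, for three or more additive agents, we raise the lower bound for EF1 from $1.5$ to $\varphi$ among mechanisms that respect a fixed priority order on single goods.
\end{abstract}

\section{Introduction}

A standard goal in the division of indivisible goods is \emph{envy-freeness up to one good (EF1)} \cite{LMMS04,Bud11}: any envy toward a bundle should disappear once a single good is removed from it. Its relaxation $\alpha$-EF1 asks only that an agent's own bundle be worth an $\alpha$ fraction of what remains. Such allocations are easy to find when valuations are known. When valuations are private and all goods must be allocated, no deterministic truthful mechanism guarantees EF1, even for two additive agents \cite{ABCM17}.

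One response is to limit the gain from lying instead of eliminating it. A mechanism has \emph{incentive ratio} $\rho$ if no agent can multiply her utility by more than $\rho$ through a false report. For additive valuations, Round-Robin is EF1 and has incentive ratio $2$ \cite{XL20}. In the other direction, Tao and Yang \cite[Theorem 3.1]{TY23} proved that every $\alpha$-EF1 mechanism with $\alpha>\frac12$ has an incentive ratio of at least $1.5$.

Their theorem says nothing about $\alpha\le\frac12$, and it is natural to expect a gradual trade-off there. Truthful mechanisms for two agents can guarantee $\alpha$ of order $1/m$, so one might hope that a ratio of $1.01$ is compatible with some small constant $\alpha$. We show that there is no gradual trade-off. As soon as we ask for more fairness than a truthful mechanism can offer, the optimal ratio jumps to $\sqrt2$, and for two agents it stays there all the way to $\alpha=\frac12$.

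\subsection{Our Contributions}

Let $\alpha_m=1/(\lceil m/2\rceil-1)$ and $\varphi=(1+\sqrt5)/2$. Table~\ref{tab:results} compares our results with earlier ones.
\begin{itemize}
\item For two additive agents and every $\alpha>\alpha_m$, every $\alpha$-EF1 mechanism has an incentive ratio of at least $\sqrt2$ (Theorem~\ref{thm:main}(a)). The threshold $\alpha_m$ is exact, since a truthful mechanism attains it. The same proof shows that a ratio below $\sqrt2$ allows no better maximin share guarantee than truthfulness does (Corollary~\ref{cor:mms}).

\item We give a $\frac12$-EF1 mechanism for two additive agents with incentive ratio $\sqrt2$ (Theorem~\ref{thm:main}(b)). So our lower bound is tight for two agents throughout $\alpha_m<\alpha\le\frac12$. Since $\sqrt2<1.5$, the hypothesis $\alpha>\frac12$ in the two-agent bound of \cite{TY23} cannot be weakened.

\item For subadditive cancelable valuations, every $\alpha$-EF1 mechanism with constant $\alpha>0$ has an incentive ratio of at least $\varphi$ (Theorem~\ref{thm:sc}). This was known for $\alpha\ge\varphi-1$ \cite[Theorem 5.4]{TY23}.

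\item For every $n\ge3$, an EF1 mechanism for additive valuations has an incentive ratio of at least $\varphi>1.5$ if it lets each agent secure any good that would be available at her first turn in Round-Robin (Theorem~\ref{thm:priority}).
\end{itemize}
The last result needs its hypothesis on priorities. We do not determine the optimal ratio of unrestricted EF1 mechanisms for arbitrarily many agents.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Setting & Fairness & Previously & This paper\\ \midrule
Additive, $n=2$ & $\alpha$-EF1, $\alpha_m<\alpha\le\frac12$ & at most $2$ & exactly $\sqrt2$\\
Subadditive cancelable & $\alpha$-EF1, constant $\alpha>0$ & $[\varphi,2]$ for $\alpha\ge\varphi-1$ & $[\varphi,2]$\\
Submodular & $\frac12$-EF1 & $(1,n]$ & $[\sqrt2,n]$\\
Additive, $n\ge3$, with priorities & EF1 & at most $2$ & $[\varphi,2]$\\ \bottomrule
\end{tabular}
\caption{The optimal incentive ratio. The upper bounds of $2$ and $n$ are from \cite{XL20,TY23}. The lower bounds in the first three rows use two agents. The submodular bound follows from the additive one by restricting the mechanism to additive reports.}
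\label{tab:results}
\end{table}

\subsection{Related Work}

Amanatidis, Birmpas, Christodoulou and Markakis \cite{ABCM17} characterize the truthful mechanisms for two additive agents. They deduce that the maximin share guarantee $1/\lfloor m/2\rfloor$ of \cite{ABM16} is optimal among them. Their notion of \emph{control} was adapted to incentive ratios by Tao and Yang \cite{TY23}, whose paper is the closest to ours. We use their control lemma and their two-good valuations with ratio $\varphi$, and our Lemma~\ref{lem:alone} isolates a step of their argument. The new element in our lower bound is a three-good valuation that makes the mechanism choose between one good and two smaller ones. For more agents, Babaioff and Manaker Morag \cite{BM24} characterize truthful mechanisms that are also neutral and non-bossy.

Randomization changes the picture. For two agents there are truthful-in-expectation mechanisms whose outcomes are always EF1 \cite{BT24}, or always give $\frac23$ of the maximin share \cite{BFM26}. Babaioff and Frosh \cite{BF26} show that $\frac23$ is optimal and bound the incentive slack needed to exceed it. Incentive ratios have also been studied for divisible resources, where Fisher markets with linear utilities and the maximum Nash welfare rule have ratio $2$ \cite{CDTZZ22,BTWY23}.

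\section{Preliminaries}

There are $n$ agents and a set $G$ of $m$ goods. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $G$, so every good is allocated. Agent $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$. Valuations are \emph{additive}, meaning $v_i(S)=\sum_{g\in S}v_i(g)$, except in Section~\ref{sec:sc}. A \emph{mechanism} $\calM$ maps each reported profile $\bdv=(v_1,\dots,v_n)$ to an allocation, in which agent $i$ receives $\calM_i(\bdv)$.

\begin{definition}[$\alpha$-EF1]
Let $\alpha\in(0,1]$. An allocation is \emph{$\alpha$-EF1} if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\, v_i(A_j-g)$. It is \emph{EF1} if this holds with $\alpha=1$. A mechanism is $\alpha$-EF1 if its output is always $\alpha$-EF1 for the reported profile.
\end{definition}

\begin{definition}[Incentive Ratio]
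The \emph{incentive ratio} of $\calM$ is the least $\rho\ge1$ such that
$v_i(\calM_i(v_i',\bdv_{-i}))\le\rho\, v_i(\calM_i(\bdv))$
for all $\bdv$, $i$ and $v_i'$. The mechanism is \emph{truthful} if $\rho=1$.
\end{definition}

We fix $n$ and $m$ in our statements. In \cite{TY23} the incentive ratio is the supremum over $n$ and $m$, so a lower bound for any one choice of $n$ and $m$ is also a lower bound in that sense.

\subsection{Obtainable Sets and Control}

Fix a mechanism with incentive ratio at most $\rho$, where $1\le\rho<\varphi$. Given the reports of the others, an agent \emph{can obtain} a set $S$ if some report gives her a bundle containing $S$. She \emph{strongly desires} a good $g$ if her valuation $v$ satisfies $v(g)>\rho\,v(G-g)$.

We use three kinds of additive valuations, each of which is zero on the goods not mentioned. The valuation $\one_X$ gives value $1$ to every good of $X$. The valuation $\ty{a}$ gives value $1$ to $a$. The valuation $\ty{a,b}$ gives value $\varphi$ to $a$ and value $1$ to $b$. Both $\ty a$ and $\ty{a,b}$ strongly desire $a$.

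\begin{lemma}\label{lem:basic}
Fix the reports of all agents but one.
\begin{enumerate}
\item[(i)] If she can obtain $g$, then she receives $g$ under every report that strongly desires $g$.
\item[(ii)] If she can obtain $\{a,b\}$, then she receives both goods under the report $\ty{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the report in question as her true valuation $v$. If the conclusion fails, misreporting gains her a factor larger than $\rho$. In (i) this is because $v(g)>\rho\,v(G-g)$, and in (ii) it is because $(\varphi+1)/\varphi=\varphi>\rho$.
\end{proof}

For $n=2$, an agent \emph{controls} $g$ if she can obtain $g$ against every report of the other agent. Let $N_i$ be the set of goods that agent $i$ controls. The next lemma is \cite[Lemma 2.4]{TY23}, which builds on \cite{ABCM17}.

\begin{lemma}\label{lem:control}
For $n=2$, the sets $N_1$ and $N_2$ partition $G$.
\end{lemma}

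\begin{proof}
Suppose that agent $i$ receives $g$ at the profile $(\ty g,\ty g)$. By Lemma~\ref{lem:basic}(i), the other agent cannot obtain $g$ against $\ty g$. So the other agent does not control $g$, and the report $\ty g$ always secures $g$ for agent $i$.
\end{proof}

\section{Additive Valuations}

This section proves our main result.

\begin{theorem}\label{thm:main}
Consider two additive agents and $m\ge3$ goods, and let $\alpha_m=1/(\lceil m/2\rceil-1)$.
\begin{enumerate}
\item[(a)] If $\alpha>\alpha_m$, then every $\alpha$-EF1 mechanism has an incentive ratio of at least $\sqrt2$.
\item[(b)] There is a $\frac12$-EF1 mechanism with an incentive ratio of at most $\sqrt2$.
\item[(c)] There is a truthful $\alpha_m$-EF1 mechanism.
\end{enumerate}
Hence the optimal incentive ratio is $1$ for $\alpha\le\alpha_m$ and $\sqrt2$ for $\alpha_m<\alpha\le\frac12$.
\end{theorem}

For a constant $\alpha>0$, part (a) applies once $m\ge2\lfloor1/\alpha\rfloor+3$.

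Part (c) is attained by a picking mechanism of the kind studied in \cite{ABCM17}. Fix a partition $(G_1,G_2)$ of $G$ with sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Agent $i$ picks her favorite good in $G_i$, and the rest of $G_i$ goes to the other agent. A report affects only the agent's own pick, so the mechanism is truthful. Once the other agent's pick is removed from that agent's bundle, at most $\lceil m/2\rceil-1$ goods remain, and agent $i$ values none of them above her own pick. So the mechanism is $\alpha_m$-EF1.

\subsection{Lower Bound}

The next two lemmas apply to any two-agent $\alpha$-EF1 mechanism with $\alpha>0$ and incentive ratio at most $\rho<\varphi$. They use only one consequence of fairness:
\begin{equation}\label{eq:two}
\text{an agent who has positive value for exactly two goods receives at least one of them.}
\end{equation}

\begin{lemma}\label{lem:alone}
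Let $a,b\in N_1$ be distinct. If agent $2$ strongly desires $b$, then agent $1$ cannot obtain $\{a,b\}$.
\end{lemma}

\begin{proof}
At the profile $(\ty{a,b},\one_{\{a,b\}})$, agent $1$ receives $a$ by control and Lemma~\ref{lem:basic}(i). By \eqref{eq:two}, agent $2$ receives $b$. So agent $2$ can obtain $b$ against $\ty{a,b}$, and she receives $b$ under every report that strongly desires it. By Lemma~\ref{lem:basic}(ii), agent $1$ cannot obtain $\{a,b\}$ against such a report.
\end{proof}

\begin{lemma}\label{lem:rest}
If agent $1$ strongly desires $c\in N_1$, then agent $2$ can obtain $(N_1-c)+e$ for every good $e\ne c$.
\end{lemma}

\begin{proof}
Let agent $2$ report $\ty{c,e}$. Agent $1$ receives $c$, and by Lemma~\ref{lem:alone} she receives no other good of $N_1$. Agent $2$ also receives $e$, by \eqref{eq:two}.
\end{proof}

The idea of the lower bound is as follows. Suppose that agent $1$ controls $b$ but prefers two other goods together. Agent $2$ can then win $b$ by leaving those two goods alone. She must therefore win $b$ also when she wants one of the two, and in that case agent $1$ still has to be compensated with both. This will contradict Lemma~\ref{lem:rest}.

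\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that an $\alpha$-EF1 mechanism with $\alpha>\alpha_m$ has incentive ratio $\rho<\sqrt2$. By symmetry, assume that $|N_1|\ge\lceil m/2\rceil$, and fix $b\in N_1$. If $N_2=\emptyset$, let $w_0=\ty b$ and $X=G$. Otherwise fix $e\in N_2$, and let $w_0=\ty{e,b}$ and $X=N_1+e$. In both cases $|X|\ge\lceil m/2\rceil+1$.

\paragraph{Step 1: against $w_0$, agent 1 cannot obtain $\{a,b\}$ for any $a\in N_1-b$.}
If $N_2=\emptyset$, this is Lemma~\ref{lem:alone}. Otherwise, Lemma~\ref{lem:rest} shows that agent $2$ can obtain $\{e,b\}$ against $\ty{a,b}$. So she receives $b$ at the profile $(\ty{a,b},w_0)$, and the claim follows from Lemma~\ref{lem:basic}(ii).

\paragraph{Step 2: against $w_0$, agent 1 can obtain two goods of $N_1$.}
Let agent $1$ report $\one_X$. If she received at most one good of $X$, the other bundle would be worth at least $|X|-2\ge1/\alpha_m$ to her after the removal of any good. This would violate $\alpha$-EF1. So she receives two goods $c,d\in X$. When $N_2\neq\emptyset$, the good $e$ goes to agent $2$, who controls it and strongly desires it. Hence $c,d\in N_1$, and both differ from $b$ by Step 1.

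\paragraph{Step 3: the contradiction.}
Consider the following valuations, which are zero on all other goods.
\begin{center}
\begin{tabular}{@{}llccc@{}}
\toprule
 & & $b$ & $c$ & $d$\\ \midrule
Agent $1$ & $u^*$ & $\sqrt2$ & $1$ & $1$\\
Agent $1$ & $\ty{c,d}$ & $0$ & $\varphi$ & $1$\\
Agent $2$ & $\ty{b,d}$ & $\varphi$ & $0$ & $1$\\ \bottomrule
\end{tabular}
\end{center}
At the profile $(u^*,w_0)$, agent $1$ can obtain $\{c,d\}$, so her utility is at least $2/\rho>\sqrt2$. She therefore receives at least two of $b,c,d$. By Step 1 she does not receive $b$. Thus agent $2$ can obtain $b$ against $u^*$.

At the profile $(u^*,\ty{b,d})$, agent $2$ receives $b$ by Lemma~\ref{lem:basic}(i). Agent $1$ controls $b$, so her utility is at least $\sqrt2/\rho>1$. She therefore receives both $c$ and $d$. Thus agent $1$ can obtain $\{c,d\}$ against $\ty{b,d}$.

At the profile $(\ty{c,d},\ty{b,d})$, agent $1$ can obtain $\{c,d\}$, and agent $2$ can obtain $\{b,d\}$ by Lemma~\ref{lem:rest}. By Lemma~\ref{lem:basic}(ii) both agents receive $d$, which is impossible.
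\end{proof}

The argument also applies to the \emph{maximin share}, which for two agents is $\max_{S}\min\{v(S),v(G\setminus S)\}$. The next corollary extends the bound of \cite{ABCM17} from truthful mechanisms to all ratios below $\sqrt2$.

\begin{corollary}\label{cor:mms}
If a mechanism for two additive agents guarantees a $\beta$ fraction of the maximin share, with $\beta>1/\lfloor m/2\rfloor$, then its incentive ratio is at least $\sqrt2$.
\end{corollary}

\begin{proof}
Fairness was used only in \eqref{eq:two} and in Step 2. Statement \eqref{eq:two} holds because such an agent has a positive maximin share. In Step 2, let agent $1$ give value $1$ to each good of $N_1$ and, if $N_2\ne\emptyset$, value $|N_1|$ to $e$. Her maximin share is at least $\lfloor m/2\rfloor$, so her utility exceeds $1$. She does not receive $e$, so she receives two goods of $N_1$.
\end{proof}

\subsection{Upper Bound}

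We now prove Theorem~\ref{thm:main}(b). Write $u$ and $w$ for the reports of agents $1$ and $2$. An identically zero report is first replaced by $\one_G$. This is harmless, because an agent with the zero valuation has neither envy nor an incentive to lie. Scale $w$ so that $w(G)=1$. We call $u(S)$ the \emph{value} of $S$ and $w(S)$ its \emph{cost}. Put
\[
\gamma=1-\frac1{\sqrt2}=0.2928\ldots,\qquad \kappa=1-3\gamma=0.1213\ldots,
\]
and note that $\gamma+\gamma/\sqrt2=\frac12$ and $\gamma+\kappa=\sqrt2-1$.

The mechanism selects agent $1$'s bundle from two families of sets. The \emph{acceptable} sets depend only on $u$, and they limit what agent $2$ can achieve by lying. The \emph{permitted} sets depend only on $w$, and they do the same for agent $1$.

\paragraph{Acceptable sets.}
Let $b$ be a most valuable good, with ties broken by index. Put $x=u(b)$, $R=u(G-b)$ and $U=x+R$. Call $S$ \emph{fair} if
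\[
3u(S)+\max_{g\notin S}u(g)\ge U,
\]
where an empty maximum is $0$. This is agent $1$'s $\frac12$-EF1 condition for the allocation $(S,G\setminus S)$. Supersets of fair sets are fair, and so are sets of value at least $U/3$. Every fair set has value at least $R/3$, and this condition is also sufficient when $b\notin S$.

Let $V$ be the maximum of $x$ and the values of all unfair sets, so $x\le V\le\max\{x,U/3\}$. Call $u$ \emph{concentrated} if $R\le\sqrt2\,x$. A set $S$ is \emph{acceptable} if
\begin{itemize}
\item $u$ is concentrated and $b\in S$, or
\item $u$ is not concentrated, $S$ is fair, and $u(S)\ge V/\sqrt2$.
\end{itemize}
The set $G$ is acceptable, and so are supersets of acceptable sets. If $u$ is concentrated, then $U/3<x=V$. Hence in both cases every acceptable set $S$ is fair and satisfies
\begin{equation}\label{eq:acc}
u(S)\ge\frac{V}{\sqrt2}\qquad\text{and}\qquad u(S)\ge\max\Big\{\frac{x}{\sqrt2},\frac R3\Big\}\ge\frac{U}{3+\sqrt2}\ge\frac29\,U .
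\end{equation}

\paragraph{Permitted sets.}
For $z>0$, let $\lambda(z)=\max\{w(Y): Y\subseteq G,\ w(Y)<z\}$, and put $\lambda(0)=0$. Let $T$ be a nonempty set of cost $\tau$, whose costliest and cheapest goods have costs $y$ and $z$. We call $T$ \emph{permitted} if at least one of the following holds:
\begin{enumerate}
\item[(P1)] $|T|=1$;
\item[(P2)] $\tau\le\gamma$, in which case we call $T$ \emph{cheap};
\item[(P3)] $\tau+y\le\sqrt2-1$;
\item[(P4)] $3\tau+y-2z+\lambda(z)\le1$.
\end{enumerate}
If $|T|\ge2$, then $z\le y$ and $y+z\le\tau$, which gives
\begin{equation}\label{eq:p4}
3\tau+y-2z\ge\tfrac52\tau\qquad\text{and}\qquad 3\tau+y-2z\ge\tau+3y .
\end{equation}
In particular, a permitted set with at least two goods costs less than $\frac12$.

\paragraph{The mechanism.}
Let $\mu$ be the minimum cost of an acceptable set. Call $S$ \emph{affordable} if $w(S)\le\gamma+\mu/\sqrt2$, and \emph{feasible} if it is acceptable, permitted and affordable. Every cheap acceptable set is feasible.

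\begin{algorithm}[ht]
\caption{A $\frac12$-EF1 Mechanism for Two Agents}
\label{alg:main}
\begin{algorithmic}[1]
\State Replace any zero report by $\one_G$, and scale $w$ so that $w(G)=1$.
\State Let $S$ be a feasible set that maximizes $u(S)$. \Comment{Break ties in a fixed order.}
\State \Return $(S,G\setminus S)$
\end{algorithmic}
\end{algorithm}

The analysis rests on two lemmas.

\begin{lemma}\label{lem:exists}
A feasible set exists.
\end{lemma}

\begin{lemma}\label{lem:approx}
For every permitted set $T$, there is a feasible set $S$ with $u(S)\ge u(T)/\sqrt2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Mechanism~\ref{alg:main} is well defined by Lemma~\ref{lem:exists}. Its output $S$ is fair, so agent $1$'s $\frac12$-EF1 condition holds. Also $S$ is a singleton or costs less than $\frac12$, so agent $2$'s EF1 condition holds.

Whatever agent $2$ reports, agent $1$ receives an acceptable set, and so agent $2$'s true utility is at most $1-\mu$. When agent $2$ is truthful, $S$ is affordable, and her utility is at least $1-\gamma-\mu/\sqrt2=(1-\mu)/\sqrt2$.

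Whatever agent $1$ reports, she receives a permitted set $T$. When she is truthful, her utility is at least $u(T)/\sqrt2$ by Lemma~\ref{lem:approx}.
\end{proof}

Condition (P4) comes from partitions that are balanced in cost. The following exchange argument is of the kind used for identical valuations in \cite{PR20}.

\begin{lemma}\label{lem:partition}
Every $X\subseteq G$ can be partitioned into $k\ge2$ possibly empty parts with the following property. If a nonempty part has cost $\tau$ and its cheapest good has cost $z$, and if $Y\subseteq G$ is empty or has $w(Y)<z$, then
\[
k\tau-(k-1)z+w(Y)\le w(X\cup Y).
\]
\end{lemma}

\begin{proof}
Choose a partition that minimizes the sum of the squared costs of the parts. Move all goods of cost $0$ into one cheapest part. Let $P$ be the part under consideration, and let $Q$ be any other part. We claim that $w(Q\setminus Y)\ge\tau-z$.

If $z=0$, then $P$ is a cheapest part and $Y=\emptyset$, so the claim holds. If $z>0$, exchange the cheapest good of $P$ with $Q\cap Y$. This moves a net cost of $\delta=z-w(Q\cap Y)>0$ from $P$ to $Q$, and it changes the sum of squares by $2\delta(w(Q)+\delta-\tau)$. The change is nonnegative, which proves the claim.

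The set $P$, the set $Y$ and the $k-1$ sets $Q\setminus Y$ are disjoint subsets of $X\cup Y$. Adding their costs proves the lemma.
\end{proof}

Let $h$ be a costliest good. Apply Lemma~\ref{lem:partition} to $X=G-h$, with $Y$ attaining $\lambda(z)$ and with $Y=\emptyset$ if $z=0$. Then $h\notin Y$, so every nonempty part satisfies
\begin{equation}\label{eq:parts}
k\tau-(k-1)z+\lambda(z)\le1-w(h).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
If $u$ is concentrated, then $\mu=w(b)$ and $\{b\}$ is feasible. If $\mu\le\gamma$, then a cheapest acceptable set is feasible. So assume that $R>\sqrt2\,x$ and $\mu>\gamma$. Every set of cost at most $\gamma+\gamma/\sqrt2=\frac12$ is now affordable. It suffices to find an acceptable permitted set of cost at most $\frac12$.

\paragraph{Case 1: $w(b)>\frac12$.}
Split $G-b$ into two parts as in \eqref{eq:parts}, with $h=b$, and let $P$ be the more valuable part. Then $u(P)\ge R/2$, so $P$ is fair. Since $V\le\max\{x,U/3\}\le R/\sqrt2$, it is acceptable. Its cost is less than $\frac12$. If $P$ is not a singleton, then its parameters satisfy $y\le\tau-z$, and so
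\[
3\tau+y-2z+\lambda(z)\le2\big(2\tau-z+\lambda(z)\big)<1 .
\]
Thus $P$ is permitted.

\paragraph{Case 2: $w(b)\le\frac12$.}
Split $G-h$ into three parts as in \eqref{eq:parts}, and let $P$ be the most valuable part. It is fair because $3u(P)+u(h)\ge U$. It satisfies (P4) because $y\le w(h)$. Its cost is at most $\frac12$; when $P$ is a singleton, this follows from $w(P)\le w(h)$. So we are done if $u(P)\ge V/\sqrt2$. Otherwise
\[
V>\sqrt2\,u(P)\ge\sqrt2\,R/3 .
\]
If $\{b\}$ is fair, then every unfair set omits $b$ and has value less than $R/3$. In that case $V=x$, and $\{b\}$ is the set we need.

It remains to treat the case where $\{b\}$ is unfair. Then $V=u(T)$ for an unfair set $T$, and $b\in T$ because $V>R/3$. Scale $u$ so that $R=1$, and put $\eta=1-2\sqrt2/3=0.0571\ldots$. Every $g\notin T$ satisfies $3V+u(g)<1+x\le1+V$. Hence $V<\frac12$ and $u(g)<1-2V<\eta$. We also get $x>3V-1>\sqrt2-1$, and so
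\[
u(T-b)=V-x<U/3-x=(1-2x)/3<\eta .
\]
Thus every good other than $b$ has value less than $\eta$. List the goods of $G-b$ that have positive value in nondecreasing order of $w(g)/u(g)$. Every prefix $I$ of the list satisfies $w(I)\le(1-w(b))\,u(I)$.

Suppose that $w(b)\le\frac15$. Let $I$ be the shortest prefix with $u(I)\ge\eta$, so that $u(I)<2\eta$. The set $I+b$ has value more than $U/3>V$, so it is acceptable. It is cheap, because its cost is at most $\frac15+\frac45\cdot2\eta<0.292<\gamma$.

Suppose that $w(b)>\frac15$. Let $I$ be the shortest prefix with $u(I)\ge V/\sqrt2$. Since $V/\sqrt2>\frac13$, it is acceptable. Since $V/\sqrt2<0.354$, we have $u(I)<0.412$ and $w(I)<0.33$. The last good of $I$ and the goods after it have total value more than $0.646$ and total cost less than $0.8$. So every $g\in I$ has $w(g)/u(g)<1.24$, and hence $w(g)<0.072$. As $0.33+0.072<\sqrt2-1$, the set $I$ satisfies (P3).
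\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By Lemma~\ref{lem:exists} and \eqref{eq:acc}, some feasible set has value at least $V/\sqrt2$. This settles the case $u(T)\le V$. If $u$ is concentrated and $b\notin T$, then $u(T)\le\sqrt2\,x$, and again any feasible set will do.

So assume that $u(T)>V$, and that $b\in T$ if $u$ is concentrated. Then $T$ is acceptable and $|T|\ge2$. If $T$ is affordable, take $S=T$. Otherwise, let $\tau,y,z$ be the parameters of $T$, and put $\varepsilon=\tau-\gamma$. We have
\[
0\le\mu<\sqrt2\,\varepsilon .
\]
In particular $T$ is not cheap, so it satisfies (P3) or (P4). These conditions read
\[
\text{(P3)}\quad\varepsilon+y\le\kappa,\qquad\qquad\text{(P4)}\quad3\varepsilon+y-2z+\lambda(z)\le\kappa .
\]
If (P4) holds and $z\le\varepsilon$, then (P3) holds as well. Let $Z$ be an acceptable set of cost $\mu$, with $Z=\{b\}$ if $u$ is concentrated. By \eqref{eq:acc}, $u(Z)\ge\frac29u(T)$.

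\paragraph{Step 1: $Z+g$ is cheap for every $g\in T$.}
We show that $\mu+y\le\gamma$. Under (P3), $\mu+y\le\sqrt2\,\kappa<\gamma$.

Suppose that (P4) holds and $\mu\ge z$. Then $y\le\kappa+2\mu-3\varepsilon<\kappa$. By \eqref{eq:p4} we have $\tau\le\frac25$, so $\mu<\sqrt2(\frac25-\gamma)<0.152$. Hence $\mu+y<0.274<\gamma$.

Suppose that (P4) holds and $\mu<z$. Then $\lambda(z)\ge\mu$, so \eqref{eq:p4} gives $\frac52\tau+\mu\le1$ and $\tau+3y+\mu\le1$. Since $\tau>\gamma+\mu/\sqrt2$, the first inequality gives $\mu<0.1$. The second then gives
\[
3(\mu+y)\le1-\tau+2\mu<1-\gamma+\big(2-1/\sqrt2\big)\mu<0.84<3\gamma .
\]

\paragraph{Step 2: some permitted affordable set $S\subseteq T\cup Z$ has $u(S)\ge u(T)/\sqrt2$.}
We use a packing fact. Let $\Delta>0$, and let a set of goods, each of cost at most $y$, have total cost at least $k\Delta+(k-1)y$. Then it contains $k$ disjoint subsets of cost at least $\Delta$ each. Indeed, a subset that is filled one good at a time until its cost reaches $\Delta$ costs less than $\Delta+y$.

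\smallskip
\emph{Case 1: (P3) holds and $\mu\ge0.04$.}
Put $\Delta=\varepsilon-\mu/\sqrt2>0$. Then
\[
4\Delta+3y\le\varepsilon+3\kappa-2\sqrt2\,\mu<\varepsilon+\gamma=\tau .
\]
So $T$ contains four disjoint subsets of cost at least $\Delta$. Remove the least valuable of them from $T$. The remaining set is affordable, satisfies (P3), and has value at least $\frac34u(T)$.

\smallskip
\emph{Case 2: (P3) holds and $\mu<0.04$.}
Put $\Delta=w(T\cup Z)-\gamma-\mu/\sqrt2$, so that $0<\Delta\le\varepsilon+\gamma\mu$. Since $2\kappa+3\gamma\mu<\gamma$, we have $2\Delta+2y\le2\kappa+2\gamma\mu<\gamma(1-\mu)$. Hence
\[
w(T\setminus Z)=\Delta+\gamma(1-\mu)>3\Delta+2y .
\]
So $T\setminus Z$ contains three disjoint subsets of cost at least $\Delta$. Let $S$ be $T\cup Z$ with the least valuable of them removed. Then $S$ is affordable, and its goods cost at most $\max\{y,\mu\}$. It satisfies (P3), because $w(S)+y<\tau+y\le\sqrt2-1$ and $w(S)+\mu<0.37$. Its value is at least
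\[
u(Z)+\tfrac23u(T\setminus Z)\ge\tfrac23u(T)+\tfrac13u(Z)\ge\tfrac{20}{27}u(T)\ge u(T)/\sqrt2 .
\]

\smallskip
\emph{Case 3: (P4) holds and $z>\varepsilon$.}
Let $a$ be a least valuable good of $T$. If $|T|\ge4$, then $T-a$ is cheap and has value at least $\frac34u(T)$.

Now let $|T|\le3$. Then $y\ge(\tau-z)/2$, so (P4) gives
\begin{equation}\label{eq:small}
\tau-z\le\tfrac27(1-z)\le\gamma(1-z).
\end{equation}
This says that $\tau\le\gamma+z/\sqrt2$. Since $T$ is not affordable, it follows that $\mu<z$. Hence $Z\cap T=\emptyset$ and $\lambda(z)\ge\mu$.

If $|T|=2$, take $S=Z\cup(T-a)$. It is cheap by Step 1, and its value is at least $(\frac29+\frac12)u(T)\ge u(T)/\sqrt2$.

If $|T|=3$, split $Z$ into two parts by Lemma~\ref{lem:partition}. Let $Z'$ be the more valuable part, and let $z'$ be the cost of its cheapest good. The lemma with $Y=\emptyset$ gives $2w(Z')-z'\le\mu$. Take $S=Z'\cup(T-a)$, whose value is at least $(\frac19+\frac23)u(T)\ge u(T)/\sqrt2$. By \eqref{eq:small},
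\[
w(S)\le\gamma(1-z)+\mu\le\gamma(1-\mu)+\mu=\gamma+\mu/\sqrt2,
\]
so $S$ is affordable. Its cheapest good has cost $z'$, and its costliest good has cost at most $y$. We have $\lambda(z')\le z'$ and $3w(Z')-z'\le2\mu\le z+\lambda(z)$. Therefore
\[
3w(S)+y-2z'+\lambda(z')\le3(\tau-z)+y+3w(Z')-z'\le3\tau+y-2z+\lambda(z)\le1,
\]
and $S$ satisfies (P4).

\paragraph{Step 3: acceptability.}
Let $S$ be the set from Step 2. Suppose first that $u$ is concentrated, so that $S\subseteq T$. If $b\notin S$, then $u(S)\le R\le\sqrt2\,x$, and
\[
u(T)\ge u(S)+x\ge(1+1/\sqrt2)\,u(S).
\]
This contradicts $u(S)\ge u(T)/\sqrt2>0$. So $b\in S$, and $S$ is feasible.

Suppose now that $u$ is not concentrated. Since $u(S)>V/\sqrt2$, the set $S$ is feasible if it is fair. So assume that it is unfair, which implies $u(S)<U/3$. The set $Z$ is cheap and hence feasible, so we may also assume that $u(Z)<u(S)$. Let $g$ be a most valuable good outside $Z$. As $Z$ is fair,
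\[
3u(S)+u(g)>3u(Z)+u(g)\ge U .
\]
Since $S$ is unfair, this forces $g\in S$, and therefore $g\in T$. By Step 1, the acceptable set $Z+g$ is cheap and hence feasible. Its value is at least $U/3>u(S)$, so it is the required set.
\end{proof}

\section{Subadditive Cancelable Valuations}\label{sec:sc}

A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{cancelable} if $v(S+g)>v(T+g)$ implies $v(S)>v(T)$ whenever $g\notin S\cup T$. For this class, Lemma~\ref{lem:rest} gives a stronger bound. As in \cite{TY23}, we need just one non-additive valuation, and it depends only on a cardinality.

\begin{theorem}\label{thm:sc}
Let $n=2$ and $\alpha(\lceil m/2\rceil-2)>1$. Every $\alpha$-EF1 mechanism for subadditive cancelable valuations has an incentive ratio of at least $\varphi$.
\end{theorem}

\begin{proof}
Suppose that the ratio is $\rho<\varphi$. Apply Lemmas~\ref{lem:control} and~\ref{lem:rest} to the restriction of the mechanism to additive reports, and assume that $k=|N_1|\ge\lceil m/2\rceil$. Put $\eta=1/(10k)$, and let $w(S)=f(|S\cap N_1|)$, where
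\[
f(j)=\begin{cases}0,&j=0,\\ 1+j\eta,&1\le j\le k-2,\\ 2+j\eta,&j\ge k-1.\end{cases}
\]
Since $f$ is strictly increasing, $w$ orders bundles as $\one_{N_1}$ does, so it is cancelable. It is subadditive because $f(i)+f(j)\ge2+(i+j)\eta$ for all $i,j\ge1$.

Since $\alpha(k-2)>1$, agent $1$ receives two goods $c,d\in N_1$ at the profile $(\one_{N_1},w)$. By Lemma~\ref{lem:basic}(ii), whose proof does not depend on the other agent's report being additive, she also receives both at $(\ty{c,d},w)$. There agent $2$ has utility at most $f(k-2)<1.1$. By Lemma~\ref{lem:rest} she can obtain $N_1-c$, which is worth more than $2$ to her. This is a contradiction, as $2/1.1>\varphi$.
\end{proof}

\section{Three or More Agents}

We return to additive valuations and exact EF1. With more agents, the choice between one good and several smaller ones can be forced on two agents at once. To carry this out, we need a substitute for Lemma~\ref{lem:control}, and we take it as a hypothesis.

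Given a profile, let $p_1,\dots,p_n$ be the picks in the first round of Round-Robin. That is, $p_i$ is agent $i$'s favorite good outside $\{p_1,\dots,p_{i-1}\}$, with ties broken by index. A mechanism \emph{respects priorities} if, at every profile, each agent $i$ can obtain every single good outside $\{p_1,\dots,p_{i-1}\}$. Round-Robin has this property. The property does not prescribe the good that any agent actually receives.

\begin{theorem}\label{thm:priority}
Let $n\ge3$ and $m\ge n+2$. Every EF1 mechanism for additive valuations that respects priorities has an incentive ratio of at least $\varphi$.
\end{theorem}

Suppose that such a mechanism has ratio $\rho<\varphi$. Call the reports of agents $1,\dots,n-1$ \emph{separated} if each has a unique favorite good and these goods are distinct. The favorites are then the picks $p_1,\dots,p_{n-1}$, and we write $P$ for the set of them. Agent $n$ can obtain every good outside $P$. By Lemma~\ref{lem:basic}(i), an agent $i<n$ who strongly desires $p_i$ receives it whatever agent $n$ reports.

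\begin{lemma}\label{lem:last}
Let the first $n-1$ reports be separated, and let $h<n$. Suppose that every agent $i<n$ other than $h$ strongly desires $p_i$, and that agent $n$ cannot obtain $p_h$. Then some report of agent $n$ yields the allocation $(\{p_1\},\dots,\{p_{n-1}\},G\setminus P)$.
\end{lemma}

\begin{proof}
Let agent $n$ give value $1$ to $p_h$, value $\varphi$ to the other goods of $P$, and value $0$ to the rest. She receives no good of $P$. By EF1, no agent then holds two goods of $P$. So every agent $i<n$ holds $p_i$.

Suppose that some agent $i<n$ also holds a good $a\notin P$. Change her report to $\ty{a,p_i}$. By Lemma~\ref{lem:basic}(ii), she still receives $a$ and $p_i$. The first $n-1$ reports are still separated, and now agent $n$ can obtain $p_i$. All goods of $P-p_h$ still go to agents other than $n$. If $i=h$, then agent $n$ has utility $0$ but can obtain value $1$. If $i\ne h$, she has utility at most $1$ but can obtain value $\varphi>\rho$. Both cases contradict the incentive ratio.
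\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priority}]
Choose distinct goods $c_1,\dots,c_{n-1},b,d,e$, and consider the profile $\bdv$ with
\[
v_i=\ty{c_i}\quad(i\le n-3),\qquad v_h=\ty{c_h,d}\quad(h\in\{n-2,n-1\}),\qquad v_n=\ty{b,e}.
\]
We show that each agent $h\in\{n-2,n-1\}$ can obtain $\{c_h,d\}$ against $\bdv_{-h}$. By Lemma~\ref{lem:basic}(ii), both of them then receive $d$ at $\bdv$, which is impossible. Fix $h$. Below, only agents $h$ and $n$ change their reports.

Let agent $h$ report the valuation $u^*$ that gives value $\varphi$ to $b$, value $1$ to each of $c_h,d,e$, and value $0$ to the rest. The first $n-1$ reports are separated, with $p_h=b$. If agent $n$ could not obtain $b$, Lemma~\ref{lem:last} would give an allocation in which agent $h$ holds only $b$ and agent $n$ holds $c_h,d,e$. This violates EF1, as $\varphi<2$. So agent $n$ can obtain $b$, and she receives it when she reports $v_n$. At that profile agent $h$ can obtain $b$ as well, so her utility is at least $\varphi/\rho>1$. Hence agent $h$ can obtain two of $c_h,d,e$ against $\bdv_{-h}$.

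Suppose that these two goods are $a$ and $e$, where $a\in\{c_h,d\}$. Then agent $h$ receives both at the profile $(\ty{a,e},\bdv_{-h})$. There the first $n-1$ reports are separated, and each strongly desires its favorite good. In particular, agent $n$ cannot obtain $a$. By Lemma~\ref{lem:last}, she can obtain $G\setminus P$, which contains $b$ and $e$. So agent $n$ also receives $e$, by Lemma~\ref{lem:basic}(ii), a contradiction. The two goods are therefore $c_h$ and $d$.
\end{proof}

\section{Discussion and Future Directions}

For two additive agents, we have determined the optimal incentive ratio for every $\alpha\le\frac12$. The main remaining question is the optimal ratio of EF1 mechanisms for arbitrarily many agents, which lies between $1.5$ and $2$. Theorem~\ref{thm:priority} shows that a mechanism with ratio below $\varphi$ cannot respect priorities. We were not able to remove that hypothesis.

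Our unconditional lower bounds use two agents, and Mechanism~\ref{alg:main} is for two agents only. We do not know whether the bound of $\sqrt2$ holds for each fixed $n\ge3$, or whether a constant $\alpha$ is compatible with ratio $\sqrt2$ for all $n$. Finally, Mechanism~\ref{alg:main} searches over all subsets of the goods. It would be useful to approach its guarantees in polynomial time.

\begin{thebibliography}{CDTZZ22}

\bibitem[ABCM17]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{EC}, 2017. arXiv:1705.10706.

\bibitem[ABM16]{ABM16}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
On truthful mechanisms for maximin share allocations.
In \emph{IJCAI}, 2016.

\bibitem[BF26]{BF26}
M.~Babaioff and G.~Frosh.
On the limitations of truthful maximin share approximation.
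arXiv:2611.41740, 2026.

\bibitem[BFM26]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
arXiv:2604.27211, 2026.

\bibitem[BM24]{BM24}
M.~Babaioff and N.~Manaker Morag.
On truthful mechanisms without Pareto-efficiency: Characterizations and fairness.
arXiv:2411.11131, 2024.

\bibitem[BT24]{BT24}
X.~Bu and B.~Tao.
Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness.
arXiv preprint, 2024.

\bibitem[BTWY23]{BTWY23}
X.~Bei, B.~Tao, J.~Wu, and M.~Yang.
The incentive guarantees behind Nash welfare in divisible resources allocation.
arXiv:2308.08903, 2023.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[CDTZZ22]{CDTZZ22}
N.~Chen, X.~Deng, B.~Tang, H.~Zhang, and J.~Zhang.
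Incentive ratio: A game theoretical analysis of market equilibria.
\emph{Information and Computation}, 285, 2022.

\bibitem[LMMS04]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

\bibitem[PR20]{PR20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\bibitem[TY23]{TY23}
B.~Tao and M.~Yang.
Fair and almost truthful mechanisms for additive valuations and beyond.
arXiv:2306.15920, 2023.

\bibitem[XL20]{XL20}
M.~Xiao and J.~Ling.
Algorithms for manipulating sequential allocation.
In \emph{AAAI}, 2020.

\end{thebibliography}

\end{document}
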